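\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hE}{\widehat{\mathcal{E}}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{definition*}{Definition}
\setlist[enumerate]{leftmargin=*,label=\rm{(\arabic*)}}
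\allowdisplaybreaks

\title[Jacobi--Eichler Integrals of Every Index]{Jacobi--Eichler Integrals of Every Index and\\ Maass--Jacobi Forms with Logarithmic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Gupta, and Pandey completed the Jacobi--Eichler integrals behind identities of Ramanujan and Lim to harmonic Maass--Jacobi forms of index $0$. We construct completions for polylogarithmic Appell--Lerch sums of every level and every index, and we show that their Casimir eigenvalue is the only possible one. We also classify all harmonic Maass--Jacobi forms of index $0$ with logarithmic singularities, for every weight, every subgroup of finite index, and every singular curve, with no condition at the cusps. As an application, we determine which meromorphic Jacobi forms have completed Jacobi--Eichler integrals.
\end{abstract}
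\maketitle

\section{Introduction and statement of results}

Ramanujan's formula for the odd zeta values measures how far the Eichler integrals of Eisenstein series are from being modular (see \cite{BS}). Bringmann, Gupta, and Pandey \cite{BGP} recently showed that an extension due to Lim \cite{Lim} plays the same role for the \emph{Jacobi--Eichler integrals}
\[
\E_{2-a}(z;\tau):=\sum_{n\ge0}\Li_{a-1}(\zeta q^n)+(-1)^a\sum_{n\ge1}\Li_{a-1}\left(\zeta^{-1}q^n\right)\qquad(a\ge2,\ 0<y<v).
\]
Here $\tau=u+iv\in\H$, $z=x+iy\in\C$, $q:=e(\tau)$, $\zeta:=e(z)$, and $e(w):=e^{2\pi iw}$. Their main result \cite[Theorem~1.1]{BGP} provides a completion $\hE_{2-a}$, essentially one of Zagier's single-valued elliptic polylogarithms \cite{Zag}. It transforms with weight $2-a$ and index $0$ and is annihilated by the Casimir operator. After its constant term is removed, it tends to $\E_{2-a}$ as $\overline\tau\to-i\infty$ and then $\overline z\to-i\infty$.

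This raises two questions. What happens in other indices? And which other Maass--Jacobi forms have singularities like those of $\hE_{2-a}$? The structure theory of Bringmann, Raum, and Richter \cite{BRR}, which refines \cite{BR}, does not answer them, since it assumes nonzero index and a second differential equation and excludes logarithmic singularities. In index $0$, Athreya, Lagac\'e, M\"oller, and Raum \cite{ALMR} described the kernel of the Casimir operator in $L^2$, but this does not say which singularities occur.

To answer the first question, define for an index $m\in\Z$, a level $M\in\N$, and $0<y<v$
\[
\E^{[M]}_{2-a,m}(z;\tau):=\sum_{n\ge0}q^{Mn^2}\zeta^{(M+m)n}\Li_{a-1}(\zeta q^n)+(-1)^a\sum_{n\ge1}q^{Mn^2}\zeta^{-(M+m)n}\Li_{a-1}\left(\zeta^{-1}q^n\right).
\]
Setting $M=m=0$ gives $\E_{2-a}$. Setting $a=1$ gives, up to a partial theta function, an Appell--Lerch sum of the kind completed by Zwegers \cite{Zw}. For $k\in\Z$ and a function $g(r)$ on $\R^+$, define the \emph{radial function}
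\[
\Phi_{k,m}[g](z;\tau):=e\left(-\frac{myz}{v}\right)g\left(\frac{|z|^2}{v}\right)\cdot
\begin{cases}z^{-k}&\text{if }k\le0,\\ (\overline z/v)^{k}&\text{if }k\ge0.\end{cases}
\]
With the translation operators $|_m\mu$ of Section~\ref{sec:prelim}, set\footnote{The shape of this sum is modeled on the formula of Eguchi and Sugawara \cite{ES} for completed Appell--Lerch sums.}
\begin{equation}\label{eq:completion}
\hE^{[M]}_{2-a,m}:=-\frac{(2\pi i)^{a-2}}{(a-2)!}\sum_{\mu\in\Z^2}\Phi_{2-a,m}\left[e^{-\pi Mr}\log r\right]\Big|_m\mu,
\qquad \lambda_{k,m}:=-\pi m(k-1)(k-2).
\end{equation}
The role of the constant term is now played by a series $\Theta^{[M]}_{2-a,m}=\sum_{n\in\Z}c_n(y,v)q^{Mn^2}\zeta^{(M+m)n}$, which is given in \eqref{eq:Theta}. Unlike in \cite{BGP}, the $c_n$ are Gaussian integrals rather than Bernoulli polynomials.

\begin{theorem}\label{thm:exist}
Let $a\ge2$, $m\in\Z$, and $M\in\N$.
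\begin{enumerate}
\item The function $\hE^{[M]}_{2-a,m}$ is a Maass--Jacobi form of weight $2-a$, index $m$, and eigenvalue $\lambda_{2-a,m}$ on $\SL_2(\Z)$, with logarithmic singularities along $\Z\tau+\Z$. For $m=0$ it is harmonic.
\item It is of class $C^{a-3}$ if $a\ge3$, but it is never of class $C^{a-2}$. The same holds for $\hE_{2-a}$.
\item For $0<\Im(z)<\Im(\tau)$, with $\overline\tau$ and $\overline z$ moving along vertical lines, we have
\[
\lim_{\overline z\to-i\infty}\lim_{\overline\tau\to-i\infty}\left(\hE^{[M]}_{2-a,m}(z;\tau)-\Theta^{[M]}_{2-a,m}(z;\tau)\right)=\E^{[M]}_{2-a,m}(z;\tau).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) corrects \cite[Theorem~1.1~(1)]{BGP}. For $a\ge3$ the function $\hE_{2-a}$ is continuous but not real-analytic at the lattice points, so it is a \emph{singular} harmonic Maass--Jacobi form for every $a\ge2$.
\end{remark}

We turn to the second question. Throughout, $\Gamma\subset\SL_2(\Z)$ is any subgroup of finite index. We consider forms that look like $A\log|f|^2+B$ near a complex curve $D=\{f=0\}$, with $A$ and $B$ real-analytic, and we call $A$ the \emph{coefficient} (see Section~\ref{subsec:log}). Neither the form nor the curve is subject to any condition at the cusps. A \emph{torsion section} is a curve $z=\mu_1\tau+\mu_2$ with $\mu\in\Q^2$. A \emph{radial series} is a lattice sum of translated radial functions like \eqref{eq:completion} (see Section~\ref{subsec:radial}).

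\begin{theorem}\label{thm:rigid}
Let $\phi$ be a Maass--Jacobi form of weight $k\in\Z$, index $m\in\Z$, and eigenvalue $\lambda\in\C$ on $\Gamma$, with logarithmic singularities along $D$.
\begin{enumerate}
\item If $\phi$ is locally bounded, then it is singular only along torsion sections.
\item If $\phi$ is singular along the torsion section $z=\mu_1\tau+\mu_2$, then $\lambda=\lambda_{k,m}$, and the coefficient of $\phi|_m\mu$ along $z=0$ is $\Phi_{k,m}[h_\mu]$ for a convergent power series $h_\mu\in\C\{r\}$. Every such power series occurs.
\item There is a radial series with the same coefficients as $\phi$ along all torsion sections. Hence, if $\phi$ is locally bounded or $D$ consists of torsion sections, then $\phi$ is the sum of a radial series and a real-analytic Maass--Jacobi form.
\end{enumerate}
\end{theorem}

In particular, Theorem~\ref{thm:exist} (1) cannot be improved: for $m\ne0$ and $a\ge2$, no harmonic form of weight $2-a$ and index $m$ has a logarithmic singularity at $z=0$.

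In the setting of \cite{BGP}, namely harmonic forms of index $0$, we obtain a complete classification. For an invariant curve $D'$, define the Green's function $\mathcal G_{D'}(z;\tau):=\sum_w\hE_0(z-w;\tau)$, where $w$ runs with multiplicity through the points of $D'$ on $\C/(\Z\tau+\Z)$.

\begin{theorem}\label{thm:class}
Let $\phi$ be a harmonic Maass--Jacobi form of weight $k\in\Z$ and index $0$ on $\Gamma$, with logarithmic singularities along $D$.
\begin{enumerate}
\item If $\phi$ is singular along a component of $D$ that is not a torsion section, then $k=0$ and the coefficient along this component is constant.
\item Let $D_1,\dots,D_J$ be the orbits of the non-torsion components of $D$, and write $z=\alpha\tau+\beta$ with $\alpha,\beta\in\R$. Then
\[
\phi=\phi_0(\tau)+\sum_{j=1}^Jc_j\,\mathcal G_{D_j}+\mathcal P+\sum_{(c,d)\in\Z^2\setminus\{(0,0)\}}H_{c,d}\left(\frac{|c\tau+d|^2}{v}\right)\frac{e(c\beta-d\alpha)}{(c\tau+d)^k}.
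\]
Here $\phi_0$ is continuous and transforms with weight $k$, the $c_j$ are constants that vanish unless $k=0$, and $\mathcal P$ is a radial series. The function $H_{c,d}$ depends only on the $\Gamma$-orbit of $(c,d)$, and the last sum is real-analytic on $\C\times\H$. Conversely, every term of these four shapes is annihilated by the Casimir operator wherever it is smooth.
\end{enumerate}
\end{theorem}

\begin{remark}
The exception in part (1) does occur. The function $\log(v^2|\wp(z;\tau)|^2)$ is harmonic of weight and index $0$, and the zeros of $\wp$ are not torsion sections \cite{EZ2}.
\end{remark}

The functions $\E_{2-a}$ are essentially iterated primitives of $\wp$, so one may ask which other meromorphic Jacobi forms can be treated in the same way. Let $\psi$ be a meromorphic Jacobi form of weight $k$ and index $m$ on $\Gamma$ whose polar set is nonempty and contains no fiber $\C\times\{\tau\}$. Let $Y_+:=i\partial_z-4\pi m\frac yv$. A \emph{completed Jacobi--Eichler integral} of $\psi$ is a locally bounded Maass--Jacobi form $\phi$ with logarithmic singularities, of index $m$ and weight $k-n$ for some $n\in\N$, such that $Y_+^n(\phi)-\psi$ is real-analytic on $\C\times\H$.

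\begin{corollary}\label{cor:mero}
Let $\psi$ be as above.
\begin{enumerate}
\item The form $\psi$ has a completed Jacobi--Eichler integral if and only if the following hold: $m=0$ or $k\le2$; all poles lie on torsion sections; and $\psi|_m\mu=c_\mu z^{-k}+O(1)$ as $z\to0$ for all $\mu\in\Q^2$, with constants $c_\mu$.
\item Such an integral is harmonic if and only if $m=0$.
\item If $m=0$ and $Y_+^n(\phi)-\psi$ does not depend on $z$, then $\phi$ is, up to a function of $\tau$, a linear combination of torsion translates of $\hE_{k-n}$.
\end{enumerate}
\end{corollary}

For instance, $\eta^6/\vartheta^2$ has a completed Jacobi--Eichler integral, whereas $E_4\wp$ has none.

The idea behind Theorems~\ref{thm:rigid} and \ref{thm:class} is that the Casimir equation transports the Taylor coefficients of $A$ along horocycles. Closed horocycles and real-analyticity then upgrade invariance under a discrete group to invariance under a continuous one.

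Section~\ref{sec:prelim} collects the definitions. In Section~\ref{sec:radial} we rewrite the Casimir operator and construct radial series, and in Section~\ref{sec:horo} we prove the rigidity statement about horocycles. Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist}, Theorem~\ref{thm:rigid} and Corollary~\ref{cor:mero} in Section~\ref{sec:rigid}, and Theorem~\ref{thm:class} in Section~\ref{sec:class}. Section~\ref{sec:conclusion} states what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Jacobi group and the Casimir operator}
For $\gamma=\begin{psmallmatrix}*&*\\c&d\end{psmallmatrix}\in\SL_2(\R)$ and $\mu=(\mu_1,\mu_2)\in\R^2$, let
\begin{align*}
(\phi|_{k,m}\gamma)(z;\tau)&:=(c\tau+d)^{-k}e\left(-\frac{mcz^2}{c\tau+d}\right)\phi\left(\frac z{c\tau+d};\gamma\tau\right),\\
(\phi|_m\mu)(z;\tau)&:=e\left(m\left(\mu_1^2\tau+2\mu_1z+\mu_1\mu_2\right)\right)\phi(z+\mu_1\tau+\mu_2;\tau).
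\end{align*}
Dropping the subscripts, we have (see \cite[Section~1]{EZ})
\begin{equation}\label{eq:grouplaw}
\phi|\mu|\gamma=\phi|\gamma|(\mu\gamma),\qquad \phi|\mu|\mu'=e(m\det(\mu,\mu'))\,\phi|(\mu+\mu').
\end{equation}
The operators
\begin{align*}
X_+&:=2i\left(\partial_\tau+\frac yv\partial_z+2\pi im\frac{y^2}{v^2}\right)+\frac kv,& X_-&:=-2iv\left(v\partial_{\overline\tau}+y\partial_{\overline z}\right),\\
Y_+&:=i\partial_z-4\pi m\frac yv,& Y_-&:=-iv\partial_{\overline z}
\end{align*}
intertwine these actions in weight $k$ with those in weight $k\pm2$ and $k\pm1$, respectively (see \cite[Proposition~2.1]{BRR}). In a product, each factor is taken in the weight of the function to which it is applied. The \emph{Casimir operator} is
\[
C_{k,m}:=4\pi mX_+X_--X_+Y_-^2+Y_+^2X_-+(k-2)Y_+Y_-.
\]
For $m\neq0$ this is $2\pi m$ times the operator of \cite{BRR}, and $2iC_{k,0}$ is the operator of \cite{BGP}.

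\subsection{Logarithmic singularities}\label{subsec:log}
Let $\Gamma^J:=\Gamma\ltimes\Z^2$. An \emph{invariant curve} is a closed complex-analytic subset $D\subset\C\times\H$ of pure dimension one that is stable under $\Gamma^J$ and contains no fiber $\C\times\{\tau\}$.

\begin{definition*}
A real-analytic function $\phi$ on the complement of an invariant curve $D$ is a \emph{Maass--Jacobi form of weight $k$, index $m$, and eigenvalue $\lambda$ on $\Gamma$ with logarithmic singularities along $D$} if it has the following properties.
\begin{enumerate}
\item For $\gamma\in\Gamma$ and $\mu\in\Z^2$, we have $\phi|_{k,m}\gamma=\phi|_m\mu=\phi$.
\item We have $C_{k,m}(\phi)=\lambda\phi$.
\item Near each point of $D$, we have $\phi=\sum_\nu A_\nu\log|f_\nu|^2+B$, where the $f_\nu$ are reduced holomorphic equations of the local branches of $D$, and $A_\nu$ and $B$ are real-analytic.
\end{enumerate}
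The form is \emph{harmonic} if $\lambda=0$.
\end{definition*}

Let $D_0$ be an irreducible component of $D$, with normalization $S$ and stabilizer $\Delta\subset\Gamma^J$. The map $D/\Z^2\to\H$ is proper with finite fibers. Therefore $S\to\H$ is a connected branched covering, $\Delta\cap\Z^2$ has finitely many orbits on each of its fibers, and the image $\overline\Delta$ of $\Delta$ in $\Gamma$ has finite index.

Since $\log|f_\nu|^2$ is not a quotient of real-analytic functions, the $A_\nu$ are unique. Thus each point of $S$ carries a germ $A$, and these germs are analytic continuations of one another. We call $A$ the \emph{coefficient} of $\phi$ along $D_0$, and we say that $\phi$ is \emph{singular along $D_0$} if $A\ne0$. Outside a discrete set, $D$ is locally the graph $z=w(\tau)$ of a holomorphic function. We call such points \emph{generic}.

\begin{lemma}\label{lem:linear}
If $w''=0$ near a generic point of $D_0$, then $D_0$ is a torsion section.
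\end{lemma}
\begin{proof}
In this case $D_0$ is the curve $z=\mu_1\tau+\mu_2$ for some $\mu\in\C^2$, and $\mu\gamma-\mu\in\Z^2$ for $\gamma\in\overline\Delta$. Taking for $\gamma$ nontrivial upper and lower unipotent matrices gives $\mu\in\Q^2$.
\end{proof}

\subsection{The completions of index $0$}
Expanding the incomplete gamma functions in the definition in \cite{BGP} gives, for $a\geq 2$ and $0<y<v$,
\begin{equation}\label{eq:BGP}
\hE_{2-a}(z;\tau)=-\frac{(-4\pi v)^{a-1}}{a!}B_a\left(\frac yv\right)+\sum_{n\ge0}\mathcal L(z+n\tau)+(-1)^a\sum_{n\ge1}\mathcal L(n\tau-z).
\end{equation}
Here $B_a$ is a Bernoulli polynomial and
\[
\mathcal L(z):=\Li_{a-1}(\zeta)+(-1)^a\sum_{j=0}^{a-2}\frac{(4\pi y)^j}{j!}\Li_{a-1-j}\left(\overline\zeta\right).
\]
By \cite[Theorem~1.5 and Section~4]{BGP}, with $\vartheta$ the odd Jacobi theta function and $\eta$ the Dedekind eta function,
\begin{equation}\label{eq:Kronecker}
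Y_+^{a-2}\left(\hE_{2-a}\right)=(-2\pi)^{a-2}\hE_0,\qquad \hE_0(z;\tau)=-\log\left|\frac{\vartheta(z;\tau)}{\eta(\tau)}\right|^2+\frac{2\pi y^2}v.
\end{equation}

\begin{lemma}\label{lem:BGP}
The function $\hE_{2-a}$ has logarithmic singularities along $\Z\tau+\Z$, and its coefficient along $z=0$ is $-\frac{(2\pi iz)^{a-2}}{(a-2)!}$.
\end{lemma}
\begin{proof}
The group $\SL_2(\Z)\ltimes\Z^2$ moves every point off the lattice into $0<y<v$, so $\hE_{2-a}$ is real-analytic off the lattice. Apart from $\mathcal L(z)$, the right-hand side of \eqref{eq:BGP} is real-analytic near $z=0$. The function $\Li_{n+1}(e^w)+\frac{w^n}{n!}\Log(-w)$ is holomorphic at $w=0$, and $4\pi y-2\pi i\overline z=-2\pi iz$. By the binomial theorem, $\mathcal L(z)+\frac{(2\pi iz)^{a-2}}{(a-2)!}\log|z|^2$ therefore extends real-analytically from $y>0$ to a neighborhood of $0$. The lemma follows by analytic continuation.
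\end{proof}

\section{The Casimir operator and radial series}\label{sec:radial}

\subsection{Coordinates along a curve}
For a locally defined holomorphic function $w(\tau)$, put
\[
t:=z-w(\tau),\qquad s:=\frac{\overline t}v,\qquad r:=ts,\qquad \rho:=2i\left(w'-\frac{\Im(w)}v\right).
\]
We use $(\tau,\overline\tau,t,s)$ as coordinates. In weight $k$, let
\[
W:=k+t\partial_t-s\partial_s,\qquad R:=2i\partial_\tau+\frac Wv,\qquad L:=-2iv^2\partial_{\overline\tau}.
\]
On $b(\tau)t^js^\ell$, the operators $R$ and $L$ act on $b$ as the Maass raising and lowering operators of weight $k+j-\ell$. Finally, let $E_m:=e(-\frac{myz}v)$.

\begin{lemma}\label{lem:coord}
\begin{enumerate}
\item For $m=0$ we have $X_+=R-(s+\rho)\partial_t$, $X_-=L-(t+v\overline\rho)\partial_s$, $Y_+=i\partial_t$, and $Y_-=-i\partial_s$. Consequently
\begin{equation}\label{eq:C0}
C_{k,0}=\partial_s^2R-\partial_t^2L+\partial_t\partial_sW-\partial_t\partial_s\left(\rho\partial_s-v\overline\rho\partial_t\right).
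\end{equation}
\item For $w=0$ and any $m$, the operators $E_m^{-1}X_\pm E_m$ and $E_m^{-1}Y_\pm E_m$ are, respectively,
\begin{equation}\label{eq:conj}
R-s\partial_t,\qquad L-t\partial_s,\qquad i(\partial_t-\pi ms),\qquad -i(\partial_s+\pi mt).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
In the new coordinates, $\partial_z$, $\partial_{\overline z}$, $\partial_\tau$, and $\partial_{\overline\tau}$ become
\[
\partial_t,\qquad \frac1v\partial_s,\qquad \partial_\tau-w'\partial_t-\frac s{2iv}\partial_s,\qquad \partial_{\overline\tau}+\left(\frac s{2iv}-\frac{\overline{w'}}v\right)\partial_s,
\]
and $2iy=t-vs+2i\Im(w)$. Substituting gives (1). Part (2) follows from (1), because in weight $0$ and index $m$ we have $X_\pm(E_m)=0$, $Y_+(E_m)=-\pi imsE_m$, and $Y_-(E_m)=-\pi imtE_m$.
\end{proof}

\subsection{Radial series}\label{subsec:radial}

\begin{lemma}\label{lem:radial}
For every smooth $g$, the function $\Phi_{k,m}[g]$ is invariant under $|_{k,m}\SL_2(\R)$, and for $z\neq0$ it satisfies $C_{k,m}(\Phi_{k,m}[g])=\lambda_{k,m}\Phi_{k,m}[g]$.
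\end{lemma}
\begin{proof}
Take $w=0$. Under $\gamma\in\SL_2(\R)$, the functions $t$, $s$, and $\frac{yz}v$ become $\frac t{c\tau+d}$, $(c\tau+d)s$, and $\frac{yz}v-\frac{cz^2}{c\tau+d}$. This gives the invariance.

The second claim is linear in the $3$-jet of $g$, so it suffices to check it on $E_mt^js^\ell$ with $\ell-j=k$. When we apply \eqref{eq:conj} to $t^js^\ell$, the operators $R$ and $L$ vanish on every monomial that arises. The four summands of $C_{k,m}$ therefore multiply $E_mt^js^\ell$ by
\begin{gather*}
4\pi m\ell(j+1),\qquad -\frac{j\ell(\ell-1)}r-2\pi m\ell(j+1)-\pi^2m^2(j+2)r,\\
\frac{j\ell(j+1)}r-2\pi m\ell(j+1)+\pi^2m^2\ell r,\qquad (k-2)\left(\frac{j\ell}r+\pi m(j+1-\ell)-\pi^2m^2r\right).
\end{gather*}
Their sum is $\pi m(k-2)(1-k)=\lambda_{k,m}$.
\end{proof}

We call a holomorphic function $g$ on $\Re(r)>0$ \emph{admissible} if it decays exponentially as $r\to\infty$ in $|\arg r|<\frac\pi4$, and if $g(r)-h(r)\Log(r)$ is holomorphic at $0$ for some $h\in\C\{r\}$. Every $h$ arises in this way. Indeed, if $\varepsilon>0$ is smaller than the radius of convergence of $h$, we may take
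\begin{equation}\label{eq:gh}
g(r)=e^{-r}\int_{-\varepsilon}^0\frac{h(\xi)e^\xi}{\xi-r}\,d\xi,
\end{equation}
because $\int_{-\varepsilon}^0\frac{d\xi}{\xi-r}=\Log(r)-\Log(r+\varepsilon)$. A \emph{radial series} of weight $k$ and index $m$ on $\Gamma$ is a sum
\[
\mathcal P=\sum_{\mu\in\frac1N\Z^2}\Phi_{k,m}[g_\mu]\big|_m(-\mu),
\]
where $N\in\N$ and the $g_\mu$ are admissible functions with
\begin{equation}\label{eq:compat}
g_{\mu\gamma}=g_\mu\quad(\gamma\in\Gamma),\qquad g_{\mu+\nu}=e(m\det(\mu,\nu))\,g_\mu\quad\left(\nu\in\Z^2\right).
\end{equation}
In index $0$, such sums are close relatives of the Siegel--Veech transforms in \cite{ALMR}.

\begin{proposition}\label{prop:radial}
A radial series is a Maass--Jacobi form of eigenvalue $\lambda_{k,m}$ with logarithmic singularities along $\frac1N(\Z\tau+\Z)$. The coefficient of $\mathcal P|_m\mu$ along $z=0$ is $\Phi_{k,m}[h_\mu]$, where $h_\mu$ is the power series attached to $g_\mu$.
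\end{proposition}
\begin{proof}
For $z=\alpha\tau+\beta$ we have $E_m|_m\mu=e(m(\mu_1\beta-\mu_2\alpha))E_m$. Let $(z,\overline z,\tau,\overline\tau)$ vary independently in a small complex neighborhood of a given point. For large $\mu$, the argument of $g_\mu$ then lies in $|\arg r|<\frac\pi4$ and has size $\gg|\mu|^2$, while the other factors are $e^{O(|\mu|)}$. So the series converges normally after finitely many terms are removed. This gives real-analyticity and the description of the singularities. By \eqref{eq:grouplaw}, \eqref{eq:compat}, and Lemma~\ref{lem:radial}, the terms are eigenfunctions and are permuted by $\Gamma^J$.
\end{proof}

The same formula for $E_m|_m\mu$ shows that $\mathcal P=O(e^{2\pi m\alpha^2v}v^{O(1)})$ as $v\to\infty$ on every torsion section outside $\frac1N(\Z\tau+\Z)$. So the forms \eqref{eq:completion} also satisfy the growth condition imposed in \cite{BGP}.

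\section{Functions invariant along horocycles}\label{sec:horo}

Let $\Omega:=\{\omega=(\omega_1,\omega_2)^T\in\C^2:\Im(\omega_1\overline{\omega_2})=1\}$, which is a copy of $\SL_2(\R)$. Put $\tau=\omega_1/\omega_2$ and $\xi_j:=\Re(\omega_j)$, so that $v=|\omega_2|^{-2}$. The \emph{horocycle flow} is $\omega\mapsto\omega+i\sigma\Re(\omega)$ for $\sigma\in\R$. Its orbits are the fibers of $(\xi_1,\xi_2)$, and we write $U$ for its generator. A function $b(\tau)$ of weight $\kappa$ has the lift $\widetilde b:=\omega_2^{-\kappa}b(\tau)$. We give $\rho$ weight $1$, and for a local holomorphic function $w$ we put $\xi_3:=2\Re(\omega_2w)$. From $U\tau=\omega_2^{-2}$, $U\omega_2=i\xi_2$, and $\overline{\omega_2}=(v\omega_2)^{-1}$ we obtain
\begin{equation}\label{eq:U}
2iU\widetilde b=\widetilde{Rb}-\widetilde{Lb}+\kappa\widetilde b,\qquad U\xi_3=\Im\left(\widetilde\rho\right).
\end{equation}

Let $D_0$, $S$, and $\Delta$ be as in Section~\ref{subsec:log}, and regard the coordinate $z$ as a function $w$ on $S$. Then $\widetilde S:=S\times_\H\Omega$ is a connected circle bundle over $S$, with a real-analytic map $\xi=(\xi_1,\xi_2,\xi_3)\colon\widetilde S\to\R^3$. The element of $\Delta$ given by $(z,\tau)\mapsto(\frac{z+n_1\tau+n_2}{c\tau+d},\gamma\tau)$ acts on $\Omega$ by $\gamma$. The map $\xi$ is equivariant if we let this element act on $\R^3$ by
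\[
(x_1,x_2,x_3)\mapsto\left((x_1,x_2)\gamma^T,\ x_3+2n_1x_1+2n_2x_2\right).
\]
When $D_0$ is the zero section and $\mathcal F$ does not depend on $x_3$, the next result follows from Hedlund's theorem \cite{He} that dense horocycles exist. We need it for arbitrary curves.

\begin{proposition}\label{prop:horo}
Let $\mathcal F(Q,x_3)$ be real-analytic near the graph of $\xi_3$ in $\widetilde S\times\R$. Suppose that $\mathcal F$ is $\Delta$-invariant and that $U\mathcal F=0$ away from the ramification points of $S\to\H$. Then there is $(\alpha_0,\beta_0)\in\R^2$ such that $\mathcal F$ is locally a function of $x_3-2\alpha_0\xi_1-2\beta_0\xi_2$. If $\mathcal F$ is not constant, then $\Delta$ preserves the curve $z=\alpha_0\tau+\beta_0$.
\end{proposition}

\begin{proof}
We first attach to each $Q\in\widetilde S$ a real-analytic germ $F_Q$ at $\xi(Q)\in\R^3$ such that
\begin{equation}\label{eq:germ}
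\mathcal F(Q',x_3)=F_Q\left(\xi_1(Q'),\xi_2(Q'),x_3\right)\qquad\text{near }(Q,\xi_3(Q)).
\end{equation}
At unramified points this is possible because $U\mathcal F=0$. If $Q$ is ramified, then $\mathcal F$ is real-analytic on a product neighborhood $\mathcal U\times I$ of $(Q,\xi_3(Q))$. Join $Q$ to an unramified point by a lifted horocyclic arc in $\mathcal U$. The function obtained there is defined near $\{(\xi_1(Q),\xi_2(Q))\}\times I$, and \eqref{eq:germ} persists along the arc by analytic continuation. Since $(\xi_1,\xi_2)$ is an open map, the germs $F_Q$ are unique. Hence they are analytic continuations of one another, and $F_{\delta Q}\circ\delta=F_Q$ for $\delta\in\Delta$.

Note that the continuation of a germ along a path contained in a straight line depends only on the endpoints of the path. Indeed, two continuations along intervals that agree at one point agree on the intersection of the intervals.

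Let $V\subset\R^3$ be the space of constant vector fields that annihilate $F_Q$. It does not depend on $Q$ and is stable under $\Delta$. We claim that $V$ contains a vector whose first coordinate is nonzero.

Let $S_0\subset\widetilde S$ be given by $\xi_2=0$ and $\xi_1>0$. It is a copy of $S$, and its horocycles are the lifts of horizontal lines. For $Q\in S_0$, lift the horizontal ray starting at $\tau(Q)$. By the finiteness properties in Section~\ref{subsec:log}, the lift contains two points $Q'$ and $\delta Q'$, where $\delta\in\Delta$ acts on $\R^3$ by
\[
\delta(x_1,x_2,x_3)=(x_1+n_0x_2,\ x_2,\ x_3+2n_1x_1+2n_2x_2),\qquad n_0\ne0.
\]
The map $\xi$ sends the lift into the line $\ell_Q:=\{(\xi_1(Q),0)\}\times\R$. We distinguish two cases.

Suppose first that $n_1=0$ for some $Q$. Then $\delta$ fixes $\xi(Q')$, so $F_{\delta Q'}=F_{Q'}$ by the remark above, and thus $F_{Q'}\circ\delta=F_{Q'}$. Each homogeneous Taylor component of $F_{Q'}$ is a polynomial invariant under all powers of the unipotent map $\delta$. It is therefore invariant under the one-parameter group through $\delta$. This gives $x_2(n_0\partial_{x_1}+2n_2\partial_{x_3})F_{Q'}=0$, so $(n_0,0,2n_2)\in V$.

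Suppose next that $n_1\ne0$ for every $Q\in S_0$. Translating the arc from $Q'$ to $\delta Q'$ by the powers of $\delta$, we see that $F_Q$ continues along all of $\ell_Q$ and that this continuation is $\delta$-invariant. Let $n$ be the value of $n_1$ at one chosen point. For each $Q\in S_0$, consider the germ at $(\xi_1(Q),\xi_3(Q))$ of
\[
F_Q(x_1,0,x_3+2nx_1)-F_Q(x_1,0,x_3).
\]
These germs are analytic continuations of one another, because a continuation along a compact segment is defined on a neighborhood of the segment. One of them vanishes and $S_0$ is connected, so all of them vanish. Now apply $\Delta$. If $(\xi_1(Q),\xi_2(Q))$ is $\epsilon>0$ times the first column of an element of $\overline\Delta$, then $F_Q$ has period $2n\epsilon$ along the line through $\xi(Q)$ in the $x_3$-direction. The directions of these first columns are dense in the circle, since every rational line is fixed by a nontrivial unipotent element of $\overline\Delta$. Hence every point of $\widetilde S$ is a limit of such points with $\epsilon\to0$. Taking difference quotients gives $\partial_{x_3}\mathcal F=0$. So $F_{Q'}$ is a germ in $(x_1,x_2)$ alone and equals $F_{\delta Q'}$. The argument of the first case now gives $(1,0,0)\in V$, and the claim is proved.

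The projection of $V$ to the $(x_1,x_2)$-plane is nonzero and $\overline\Delta$-stable, so it is the whole plane. Thus $V$ contains a plane $x_3=2\alpha_0x_1+2\beta_0x_2$, which is the first assertion. If $\mathcal F$ is not constant, then $V$ equals this plane. The stability of $V$ under $\Delta$ is then the second assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:exist}}\label{sec:exist}

For $n\in\Z$, let $f_n:=PGK_n$, where
\[
P(Z):=-\frac{(2\pi iZ)^{a-2}}{(a-2)!},\quad G(Z):=e^{-\frac\pi v\left(MZ^2-2i(M-m)yZ\right)},\quad K_n(Z):=\Log\left(\frac{Z(Z-2i(y+nv))}v\right).
\]
The series in Theorem~\ref{thm:exist} (3) is
\begin{equation}\label{eq:Theta}
\Theta^{[M]}_{2-a,m}(z;\tau):=\sum_{n\in\Z}q^{Mn^2}\zeta^{(M+m)n}\int_{\R+i(y+nv)}f_n(Z)\,dZ.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
(1) This is a special case of Proposition~\ref{prop:radial}.

\noindent(2) By Proposition~\ref{prop:radial} and Lemma~\ref{lem:BGP}, near $z=0$ both functions equal $z^{a-2}\log|z|^2$ times a nonvanishing real-analytic function, plus a real-analytic function. The derivatives of $z^{a-2}\log|z|^2$ of order at most $a-3$ are continuous, while $\partial_z^{a-2}(z^{a-2}\log|z|^2)$ is unbounded.

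\noindent(3) Fix $z$ and $\tau$, and put $z_n:=z+n\tau$. We write $\overline z=z-2iy$ and $\overline\tau=\tau-2iv$, where $y$ and $v$ are now real variables with $v-\Im(\tau)\ge y-\Im(z)\ge0$. We have to let $v\to\infty$ and then $y\to\infty$. Note that $y+nv$ has the same sign as $\Im(z_n)$, and that $|y+nv|\ge|\Im(z_n)|\gg1$. On the line $Z=\xi+i\Im(z_n)$ with $\xi\in\R$, it follows that $\Re(Z(Z-2i(y+nv)))>0$ and
\begin{equation}\label{eq:line}
|Z|,\ |Z-2i(y+nv)|\gg1+|\xi|,
\end{equation}
uniformly in $n$, $y$, and $v$.

The term $\mu=(n,\nu)$ of \eqref{eq:completion} equals $q^{Mn^2}\zeta^{(M+m)n}f_n(z_n+\nu)$. We apply Poisson summation in $\nu$. By Cauchy's theorem, the zero frequency gives \eqref{eq:Theta}. Integrating the other frequencies by parts $a$ times yields
\begin{equation}\label{eq:Poisson}
\hE^{[M]}_{2-a,m}-\Theta^{[M]}_{2-a,m}=\sum_{n\in\Z}q^{Mn^2}\zeta^{(M+m)n}\sum_{j\ne0}\frac1{(2\pi ij)^a}\int_{z_n+\R}f_n^{(a)}(Z)\,e(j(z_n-Z))\,dZ.
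\end{equation}
Let $y$ be fixed and $v$ large. By \eqref{eq:line}, for $1\le\ell\le a$ we have
\begin{gather*}
G\ll1,\qquad (PK_n)^{(a)}\ll(1+|\xi|)^{-2},\\
G^{(\ell)}\ll v^{-\frac\ell2}e^{-\frac{\xi^2}v},\qquad (PK_n)^{(a-\ell)}\ll(1+|\xi|)^{\ell-2}\log(v+|\xi|).
\end{gather*}
The implied constants are at most $(2+|n|)^{O(1)}e^{O(n^2/v)}$, which is absorbed by $q^{Mn^2}$. The bound for $(PK_n)^{(a)}$ is also uniform in $y$. Hence, in the Leibniz expansion of $f_n^{(a)}$, the terms with a derivative on $G$ have $L^1$-norm $\ll v^{-\frac12}\log^2v$.

In the iterated limit, $G\to1$ and $|y+nv|\to\infty$ for every $n$. So the remaining term $G\cdot(PK_n)^{(a)}$ converges dominatedly to $(P\log Z)^{(a)}=(2\pi i)^{a-2}Z^{-2}$. Since $|e(j(z_n-Z))|=1$ and $a\ge2$, we may take the limit termwise in \eqref{eq:Poisson}. By the residue theorem,
\[
\frac{(2\pi i)^{a-2}}{(2\pi ij)^a}\int_{z_n+\R}\frac{e(-jZ)}{Z^2}\,dZ=
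\begin{cases}\sgn(j)j^{1-a}&\text{if }j\Im(z_n)>0,\\0&\text{otherwise.}\end{cases}
\]
The sum over $j$ thus tends to $\Li_{a-1}(\zeta q^n)$ if $n\ge0$, and to $(-1)^a\Li_{a-1}(\zeta^{-1}q^{-n})$ if $n<0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid} and Corollary~\ref{cor:mero}}\label{sec:rigid}

\subsection{Expansions along the singular curve}
For $j,\ell\in\Z$, define
\[
\Lambda_{j,\ell}:=\left[\frac{\partial}{\partial\epsilon}\frac{t^js^\ell r^\epsilon}{\Gamma(j+1+\epsilon)\Gamma(\ell+1+\epsilon)}\right]_{\epsilon=0}.
\]
This is $\frac{t^js^\ell}{j!\ell!}(\log r+\text{constant})$ if $j,\ell\ge0$. It is a nonzero multiple of $t^js^\ell$ if exactly one index is negative, and it vanishes if both are. We have $\partial_t\Lambda_{j,\ell}=\Lambda_{j-1,\ell}$, $\partial_s\Lambda_{j,\ell}=\Lambda_{j,\ell-1}$, and $W\Lambda_{j,\ell}=(k+j-\ell)\Lambda_{j,\ell}$. If $b(\tau)$ is given the weight $\kappa=k+j-\ell$, then \eqref{eq:C0} yields
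\begin{equation}\label{eq:CLambda}
C_{k,0}(b\Lambda_{j,\ell})=(Rb)\Lambda_{j,\ell-2}-(Lb)\Lambda_{j-2,\ell}+\kappa b\Lambda_{j-1,\ell-1}-b\left(\rho\Lambda_{j-1,\ell-2}-v\overline\rho\Lambda_{j-2,\ell-1}\right).
\end{equation}

A function $A'\log r+r^{-N}B'$ with $A'$ and $B'$ real-analytic has a unique expansion in the monomials $t^js^\ell\log r$ and $t^js^\ell$, to both of which we assign the degree $j+\ell$. We write $\equiv$ for congruence of such expansions modulo power series in $t$ and $s$. The nonzero $\Lambda_{j,\ell}$ are linearly independent modulo power series, and they include all $\Lambda_{j,\ell}$ of degree at least $-1$. Near a generic point of $D_0$, we have
\begin{equation}\label{eq:expansion}
\phi\equiv\sum_{j,\ell\ge0}b_{j,\ell}\Lambda_{j,\ell},\qquad\text{where}\qquad A=\sum_{j,\ell\ge0}b_{j,\ell}(\tau)\frac{t^js^\ell}{j!\,\ell!}.
\end{equation}
We put $\sigma_n:=\sum_{j+\ell=n}\widetilde{b_{j,\ell}}$, where $b_{j,\ell}$ has weight $k+j-\ell$. The rotation $\omega\mapsto e^{i\theta}\omega$ multiplies $\widetilde{b_{j,\ell}}$ by $e^{-i(k+j-\ell)\theta}$, so $\sigma_n$ determines its summands.

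\subsection{Proof of Theorem~\ref{thm:rigid}}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
(1) Suppose that $\phi$ is singular along $D_0$, and let $n$ be the lowest degree occurring in $A$. Since $\phi$ is locally bounded, $n\ge1$. The operator $C_{k,m}-C_{k,0}-\lambda$ has order at most two and real-analytic coefficients, so it lowers degrees by at most two. By \eqref{eq:CLambda}, the part of degree $n-3$ of $(C_{k,m}-\lambda)\phi=0$ reads
\[
\sum_{j+\ell=n}b_{j,\ell}\left(\rho\Lambda_{j-1,\ell-2}-v\overline\rho\Lambda_{j-2,\ell-1}\right)\equiv0.
\]
Let $j$ be maximal with $b_{j,n-j}\ne0$. If $j\ge1$, then $\Lambda_{j-1,n-j-2}$ is nonzero and occurs only once. If $j=0$, then the same holds for $\Lambda_{-2,n-1}$. In both cases $\rho=0$. So the holomorphic function $w'$ is real, hence constant, and Lemma~\ref{lem:linear} applies.

\noindent(2) Let $N\mu\in\Z^2$. By \eqref{eq:grouplaw}, $\phi|_m\mu$ is invariant under $\Gamma':=\Gamma\cap\Gamma(N^2)$. We take $w=0$ and apply \eqref{eq:expansion} to $E_m^{-1}\cdot(\phi|_m\mu)$. The $\sigma_n$ are then $\Gamma'$-invariant functions on $\Omega$. We show by induction that they are constant. This means that $b_{j,\ell}$ is constant, and zero unless $\ell-j=k$.

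Assume this in all degrees below $n$. Then $E_m\sum_{j+\ell<n}b_{j,\ell}\Lambda_{j,\ell}$ is a radial function, so it has eigenvalue $\lambda_{k,m}$ by Lemma~\ref{lem:radial}. By \eqref{eq:conj}, the operator $E_m^{-1}C_{k,m}E_m-C_{k,0}$ does not lower degrees. As $\rho=0$, the part of degree $n-2$ of the Casimir equation is
\[
C_{k,0}\Bigg(\sum_{j+\ell=n}b_{j,\ell}\Lambda_{j,\ell}\Bigg)\equiv(\lambda-\lambda_{k,m})\sum_{j+\ell=n-2}b_{j,\ell}\Lambda_{j,\ell}.
\]
For $n=0$ this says $Rb_{0,0}=Lb_{0,0}=0$. So $b_{0,0}$ is holomorphic and $2ivb_{0,0}'+kb_{0,0}=0$, which forces $b_{0,0}'=kb_{0,0}=0$. For $n\ge1$, we compare the coefficients of each $\Lambda_{j,\ell}$, lift the resulting equations to $\Omega$, and add them. By \eqref{eq:CLambda} and \eqref{eq:U}, and with $\sigma_{-1}:=0$, we get
\[
2iU\sigma_n=(\lambda-\lambda_{k,m})\sigma_{n-2}.
\]
The right-hand side is constant, and the left-hand side has integral zero over a closed horocycle of $\Gamma'\backslash\Omega$. So both sides vanish. Proposition~\ref{prop:horo}, applied to $\Gamma'$, the zero section, and $\mathcal F(Q,x_3)=\sigma_n(Q)$, shows that $\sigma_n$ is constant. This completes the induction.

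Thus the coefficient is $\Phi_{k,m}[h_\mu]$ with $h_\mu\in\C\{r\}$. We have also shown that $(\lambda-\lambda_{k,m})\sigma_n=0$ for all $n$. Some $\sigma_n$ is nonzero, so $\lambda=\lambda_{k,m}$. Every power series occurs, by \eqref{eq:gh} and Proposition~\ref{prop:radial} with $N=1$.

\noindent(3) Put $h_\mu:=0$ if $\phi$ is not singular along $z=\mu_1\tau+\mu_2$. The nonzero $h_\mu$ belong to finitely many classes modulo $\Z^2$. By \eqref{eq:grouplaw} and the uniqueness of coefficients, the $h_\mu$ satisfy \eqref{eq:compat}. We may therefore define $g_\mu$ by \eqref{eq:gh} with a common $\varepsilon$. Since \eqref{eq:gh} is linear in $h$, the $g_\mu$ also satisfy \eqref{eq:compat}, and Proposition~\ref{prop:radial} gives the required series. The last assertion now follows from (1) and (2).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:mero}}

\begin{proof}[Proof of Corollary~\ref{cor:mero}]
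(1) and (2). Let $\phi$ be a completed Jacobi--Eichler integral of $\psi$. By Theorem~\ref{thm:rigid}, $\phi$ is singular only along torsion sections, and hence so is $\psi$. Moreover, $\phi|_m\mu\equiv E_mt^{n-k}h(r)\log r$ for a power series $h$, with $h(0)=0$ if $n<k$. By \eqref{eq:conj},
\[
Y_+\left(E_mt^{-\kappa}g(r)\right)=iE_mt^{-\kappa-1}\left(rg'(r)-(\kappa+\pi mr)g(r)\right).
\]
Thus $\psi|_m\mu\equiv E_mt^{-k}(h_1(r)\log r+h_2(r))$ with power series $h_1$ and $h_2$, and $h_2(0)=0$ if $n<k$. As $\psi$ is meromorphic, $h_1=0$. Since $E_m=e^{-\pi mt^2/v+\pi mr}$, the terms free of $s$ give
\[
\psi|_m\mu=h_2(0)\,e^{-\frac{\pi mz^2}v}z^{-k}+O(1).
\]
At a pole we must have $k\ge1$ and $h_2(0)\ne0$, and so $n\ge k$. The Laurent coefficients of $\psi|_m\mu$ are holomorphic in $\tau$, so $m=0$ or $k\le2$. This proves that the conditions are necessary. It also proves (2), because $\phi$ has eigenvalue $\lambda_{k-n,m}$ and $k-n\le0$.

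Conversely, assume the conditions, so that $k\geq1$, and let $n>k$. For $0\le j<k$, the function $\partial_t^n(t^{n-k}r^j\log r)$ is a nonzero multiple of $t^{-k}r^j$. So there is a polynomial $p$ of degree less than $k$ with $(i\partial_t)^n(t^{n-k}p(r)\log r)\equiv t^{-k}e^{-2\pi mr}$. By \eqref{eq:conj},
\[
Y_+^n\left(E_me^{\pi mr}t^{n-k}p(r)\log r\right)\equiv E_me^{-\pi mr}t^{-k}=e^{-\frac{\pi mz^2}v}z^{-k}\equiv z^{-k}.
\]
The constants $c_\mu$ satisfy \eqref{eq:compat}. Hence the radial series of weight $k-n$ with $h_\mu=c_\mu e^{\pi mr}p(r)$ is a completed Jacobi--Eichler integral of $\psi$.

\noindent(3) Now $\phi|_0\mu\equiv\sum_{j\ge0}d_j\Lambda_{n-k+j,j}$ with constants $d_j$, so $i^n\sum_{j\ge0}d_j\Lambda_{j-k,j}\equiv c_\mu z^{-k}$. Hence $d_j=0$ for $j\ge1$. By Lemma~\ref{lem:BGP}, subtracting from $\phi$ a linear combination of torsion translates of $\hE_{k-n}$ leaves a real-analytic, doubly periodic function $\chi$. By \eqref{eq:Kronecker}, $\partial_z^{n+1}\chi$ is meromorphic in $z$, and so it does not depend on $z$. The Fourier expansion on the torus then shows that $\chi$ does not depend on $z$ either.
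\end{proof}

\section{Proof of Theorem~\ref{thm:class}}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(1) Let $D_0$ be a component that is not a torsion section. By Lemma~\ref{lem:linear}, $w''\ne0$. The functions $b_{j,\ell}$ in \eqref{eq:expansion} are the restrictions of $\partial_z^j(v\partial_{\overline z})^\ell A$ to the curve. So they are real-analytic on all of $S$, and the $\sigma_n$ are $\Delta$-invariant functions on $\widetilde S$. Write $f:=b_{0,0}$. By \eqref{eq:CLambda}, the part of degree $-2$ of $C_{k,0}(\phi)=0$ gives
\begin{equation}\label{eq:first}
Rf=\rho b_{1,0},\qquad Lf=v\overline\rho b_{0,1}.
\end{equation}
For $n\ge1$, we lift and add the equations in degree $n-2$. The lift of $v\overline\rho$ is the complex conjugate of $\widetilde\rho$, so \eqref{eq:U} gives
\begin{equation}\label{eq:transport}
U\sigma_n=(U\xi_3)\,\sigma_{n+1}\qquad(n\ge1).
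\end{equation}
Define
\[
\mathcal F(Q,x_3):=\sum_{n\ge0}\sigma_{n+1}(Q)\frac{(x_3-\xi_3(Q))^n}{n!}.
\]
Cauchy's estimates give $|b_{j,\ell}|\le j!\,\ell!\,K^{j+\ell+1}$ for some $K$ on a complex neighborhood of any point of $S$. So $\mathcal F$ is real-analytic near the graph of $\xi_3$. It is $\Delta$-invariant, and $U\mathcal F=0$ by \eqref{eq:transport}.

By Proposition~\ref{prop:horo}, locally $\mathcal F=G(x_3-2\alpha_0\xi_1-2\beta_0\xi_2)$ for a real-analytic germ $G$. In particular $\sigma_1=G(2\Re(\omega_2w_0))$, where $w_0:=w-\alpha_0\tau-\beta_0$. Replacing $w$ by $w_0$ does not change $\rho$. We work near a point of $\widetilde S$ that lies over a generic point and has $\omega_2w_0=r_0>0$. Rotating $\omega$ gives, for small $\theta$,
\[
G(2r_0\cos\theta)=\widetilde{b_{1,0}}\,e^{-i(k+1)\theta}+\widetilde{b_{0,1}}\,e^{-i(k-1)\theta}.
\]
The left-hand side is even in $\theta$. So if $G\ne0$, then there is a constant $c\neq0$ such that either $k=\pm1$ and $G=c$, or $k=0$ and $G(x)=cx$. We rule out each possibility.

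If $k=-1$, then $b_{1,0}=c$ and $b_{0,1}=0$. By \eqref{eq:first}, $f$ is holomorphic and $Rf=c\rho$, that is,
\[
(\tau-\overline\tau)(f'-cw')-f+c(w-\overline w)=0.
\]
Applying $\partial_{\overline\tau}^2$ gives $w''=0$, a contradiction.

If $k=1$, then $b_{1,0}=0$ and $b_{0,1}=c$. Now \eqref{eq:first} says that $v\overline f$ is holomorphic and satisfies $R(v\overline f)=\overline c\rho$ in weight $-1$. This gives the same contradiction.

If $k=0$, then $b_{1,0}=c\overline{w_0}/v$ and $b_{0,1}=cw_0$. Put $f_0:=f-c|w_0|^2/v$ and $H:=w_0^2$. Then \eqref{eq:first} becomes
\[
\partial_\tau f_0=\frac{c\overline H}{2iv^2},\qquad \partial_{\overline\tau}f_0=-\frac{cH}{2iv^2}.
\]
Equating mixed derivatives gives $(\tau-\overline\tau)(H'+\overline{H'})=2(H-\overline H)$, and applying $\partial_\tau^2\partial_{\overline\tau}$ gives $H'''=0$. By analytic continuation, $w_0^2$ is a polynomial in $\tau$ on all of $S$. Since $\mathcal F$ is not constant, $\Delta$ preserves $z=\alpha_0\tau+\beta_0$. So this polynomial transforms with weight $-2$ under $\overline\Delta$. It is periodic, hence constant, and hence zero. Again $w''=0$, a contradiction.

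Therefore $\mathcal F=0$, which means that $A=f(\tau)$. By \eqref{eq:first}, $Rf=Lf=0$. As before, this forces $f$ to be constant and $kf=0$.

\noindent(2) Let $-c_j$ be the constant coefficient along $D_j$, and let $\mathcal P$ be the radial series from Theorem~\ref{thm:rigid} (3). Locally in $\tau$, choose representatives $w_1,\dots,w_n$ of the points of $D_j$ whose symmetric functions are holomorphic. By \eqref{eq:Kronecker},
\[
\mathcal G_{D_j}=-\log\left|\prod_{\nu}\frac{\vartheta(z-w_\nu;\tau)}{\eta(\tau)}\right|^2+\frac{2\pi}v\left(ny^2-2y\Im\sum_\nu w_\nu\right)+\frac{2\pi}v\sum_\nu\Im(w_\nu)^2.
\]
The last term is a continuous function of $\tau$ alone. The rest has logarithmic singularities along $D_j$ with coefficient $-1$. Moreover, $C_{0,0}$ annihilates $\hE_0(z-w(\tau);\tau)$ for every holomorphic $w$. Indeed, this holds for $w=0$, and the last term of \eqref{eq:C0} contributes nothing because $\partial_t\partial_s\hE_0(t;\tau)=\pi$.

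Hence $\phi-\sum_jc_j\mathcal G_{D_j}-\mathcal P$ is, locally in $\tau$, the sum of a continuous function of $\tau$ and a real-analytic function annihilated by $C_{k,0}$. Expand it as $\sum_{c,d}\phi_{c,d}(\tau)e(c\beta-d\alpha)$ and put $\phi_0:=\phi_{0,0}$. The remaining terms have a real-analytic sum. Each of them is annihilated by $C_{k,0}$, since this operator commutes with translations in $\alpha$ and $\beta$. For $(c,d)\neq(0,0)$, a direct computation gives (compare \cite[proof of Theorem~3.4]{BBG} for $k=0$)
\[
C_{k,0}\big(\phi_{c,d}\,e(c\beta-d\alpha)\big)=2\pi^2i\,\frac{e(c\beta-d\alpha)}{(c\tau+d)^k}\left((c\tau+d)^2\partial_\tau+(c\overline\tau+d)^2\partial_{\overline\tau}\right)\left((c\tau+d)^k\phi_{c,d}\right).
\]
The orbits of this vector field are the horocycles on which $|c\tau+d|^2/v$ is constant. So a term is annihilated exactly if $(c\tau+d)^k\phi_{c,d}=H_{c,d}(|c\tau+d|^2/v)$ for some function $H_{c,d}$. Invariance under $\gamma\in\Gamma$ gives $H_{(c,d)\gamma}=H_{c,d}$. The converse follows from the same computations and Proposition~\ref{prop:radial}.
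\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}
Three questions remain open.
\begin{enumerate}
\item Theorems~\ref{thm:rigid} and \ref{thm:class} leave one kind of logarithmic singularity undecided, namely an unbounded singularity along a non-torsion curve when $(m,\lambda)\ne(0,0)$. We expect that none exists, but we have not proved this. In that case \eqref{eq:transport} acquires further terms, and Proposition~\ref{prop:horo} no longer applies.
\item Products of the functions $\hE_{2-a}$ involve higher powers of $\log|z|^2$. Extending Theorem~\ref{thm:class} to such singularities would be a step towards deciding which elliptic modular graph forms are harmonic, a problem related to the first question in \cite[Section~9]{BGP}.
\item Lim's identity comes from the inversion formula \cite[Theorem~1.3]{BGP} for $\E_{2-a}$. Is there an identity of this kind for $\E^{[M]}_{2-a,m}$?
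\end{enumerate}

\end{document}
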